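\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of regularity and injectivity for the geodesic X-ray transform with nonsmooth metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the regularity and injectivity theorems of Kirkkopelto, Manu and Salo for the geodesic X-ray transform on simple manifolds of finite smoothness. Pseudodifferential calculus is replaced by the Euclidean Riesz transforms and the Fredholm alternative. The proof applies to $L^1$ functions, and it lowers the smoothness of the metric needed for injectivity from $C^{5,\alpha}$ to $C^3$.
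\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

\subsection{Background and related work}

Let $(M,g)$ be a simple Riemannian manifold of dimension $n\ge2$. We write $\gamma_{x,v}$ for the geodesic with initial data $(x,v)$ and $\tau(x,v)$ for its exit time from $M$. The \emph{geodesic X-ray transform} of a function $f$ is
\[
If(x,v)=\int_0^{\tau(x,v)}f(\gamma_{x,v}(t))\dd t,\qquad x\in\partial M,\ |v|_g=1.
\]
For $f\in L^1(M)$ it is defined almost everywhere, by Santal\'o's formula, and the equation $If=0$ is understood in that sense.

Injectivity of $I$ on sufficiently regular functions follows from the energy identities of Mukhometov \cite{Mu77,Mu81} and Bernstein and Gerver \cite{BG}. To treat rough functions, one first shows that every element of the kernel is regular. For smooth metrics this holds because $I^*I$ is an elliptic pseudodifferential operator; see \cite{PSU} for an account of both steps.

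For nonsmooth metrics, Ilmavirta and Kykk\"anen \cite{IK} proved injectivity on Lipschitz functions when $g\in C^{1,1}$. Ilmavirta, Kykk\"anen and Lam \cite{IKL} reached $L^2$ functions when $g\in C^{n+8}$. The closest work to ours is that of Kirkkopelto, Manu and Salo \cite{KMS}. For $0<\alpha<1$, $1<p<\infty$ and $f\in L^p(M)$ with $If=0$, they show that $f\in W^{\ell,p}(M)$ if $g\in C^{\ell+4,\alpha}$ with $\ell\ge1$, and that $f=0$ if $g\in C^{5,\alpha}$. Their proof uses symbol smoothing, mapping properties of nonsmooth pseudodifferential operators, and Calder\'on--Zygmund theory for variable kernels. For injectivity it also uses H\"older estimates and the theorem of \cite{IK}. The proof given here needs none of these.

\subsection{Main results}

We use the same notion of simplicity as \cite{KMS}.

\begin{definition}\label{def_simple}
Suppose that $g$ is a $C^2$ metric on $\R^n$ and that $M$ is the closure of a bounded smooth domain. The pair $(M,g)$ is \emph{simple} if there is a bounded smooth domain $\Omega\supset M$ such that both $M'=M$ and $M'=\overline\Omega$ have the following properties. The second fundamental form of $\partial M'$ is positive definite, and for each $x\in M'$ the map $\exp_x$ is a diffeomorphism from $\{v:\gamma_{x,v}([0,1])\subset M'\}$ onto $M'$.
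\end{definition}

We fix such an $\Omega$ and extend functions on $M$ by zero. The first theorem concerns regularity.

\begin{theorem}\label{thm_reg}
Assume that $(M,g)$ is simple and $g\in C^{\ell+2}$ for an integer $\ell\ge1$. Then every $f\in L^1(M)$ with $If=0$ belongs to $W^{\ell,p}(\R^n)$ for all $1<p<\infty$.
\end{theorem}

The case $\ell=1$ and a classical energy estimate, which we also prove, give injectivity.

\begin{theorem}\label{thm_inj}
Assume that $(M,g)$ is simple and $g\in C^3$. Then $I$ is injective on $L^1(M)$.
\end{theorem}

These statements contain Theorems 1.2 and 1.3 of \cite{KMS}, the regularity and injectivity results quoted above. The proof of Theorem \ref{thm_reg} does not use the energy estimate.

We now introduce the operators used in the proof. The symbol $|\cdot|$ denotes the Euclidean norm, and $S^{n-1}$ is the Euclidean unit sphere. Set
\[
D=\{(x,v):\gamma_{x,v}([0,1])\subset\Omega\},\qquad E(x,v)=\exp_x(v).
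\]
For a weight $w\in C^1(D)$ and a function $h$ with compact support in $\Omega$, define
\begin{equation}\label{eq_ops}
\begin{gathered}
N_wh(x)=\int_{\{v\,:\,(x,v)\in D\}}w(x,v)\,h(E(x,v))\frac{\mathrm{d}v}{|v|^{n-1}},\qquad
Ph(x)=\int_{\R^n}h(x+v)\frac{\mathrm{d}v}{|v|^{n-1}},\\
R_wh(x)=N_wh(x)-w(x,0)Ph(x).
\end{gathered}
\end{equation}
The argument has three steps.

First, $If=0$ implies $N_1f=0$. The operator $N_1$ averages the data over \emph{Euclidean} unit directions, whereas $I^*I$ averages over $g$-unit directions. As a result its leading part $P$ is the Euclidean Riesz potential, which is inverted exactly by Riesz transforms.

Second, $R_w$ is locally compact from $L^p$ to $W^{1,p}$ by an elementary kernel bound. The chain rule in \eqref{eq_ops} only changes the weight, so the same bound gives compactness from $W^{\ell,p}$ to $W^{\ell+1,p}$.

Third, these facts give an equation $f=Tf$, where $T$ is compact both on $L^1$ and on $W^{\ell,p}$. Such an operator has the same fixed points in the two spaces. No iteration is needed, and we never have to show that $T$ gains a derivative.

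Several of the ingredients are known. Averaging over the curves through a point to obtain an integral equation is an old method in integral geometry; see Lavrent'ev and Bukhgeim \cite{LB}. Frigyik, Stefanov and Uhlmann \cite[Section 5]{FSU} control normal operators from $L^2$ to $H^1$ using two derivatives of the generator of the curves, and our basic kernel bound is in the same spirit. Comparing null spaces by the Fredholm alternative is a standard device for integral equations \cite{Kress}. The energy estimate is the classical one, and our proof of it follows the method of \cite{BG,Mu81}. Our contribution is to combine these into a proof that avoids symbolic calculus and loses fewer derivatives.

\subsection{Organization of article}

Section \ref{sec_proofs} deduces both theorems from four lemmas, which are proved in Section \ref{sec_tech}. The elementary facts about geodesics that we use are checked in Appendix \ref{sec_geo}.

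\section{Proofs of the main results}\label{sec_proofs}

For $x\in\Omega$ and $v\ne0$, let $\tilde\tau(x,v)$ be the exit time of $\gamma_{x,v}$ from $\Omega$, and put
\[
u^h(x,v)=\int_0^{\tilde\tau(x,v)}h(\gamma_{x,v}(t))\dd t.
\]
We write $Q=c_n^{-1}\sum_j\mathcal R_j\partial_j$, where $\mathcal R_j$ is the Riesz transform with Fourier multiplier $-i\xi_j/|\xi|$ and $c_n|\xi|^{-1}$ is the Fourier transform of $|x|^{1-n}$. The Riesz transforms are bounded on $L^p(\R^n)$ for $1<p<\infty$ \cite[Chapters II and III]{Stein}. They commute with derivatives, so they are also bounded on $W^{\ell,p}(\R^n)$.

\begin{proof}[Proof of Theorem \ref{thm_reg}]
By Lemma \ref{lem_odd}, the function $u^f$ is odd in $v$. Polar coordinates therefore give
\[
N_1f(x)=\int_{S^{n-1}}u^f(x,\omega)\dd\omega=0\qquad\text{for almost every }x\in\Omega.
\]
Choose $\psi,\chi\in C_0^\infty(\Omega)$ with $\psi=1$ on $M$ and $\chi=1$ near $\supp\psi$. For $h\in L^1(\Omega)$ define a function on $\R^n$ by
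\[
Ah=(1-\chi)P(\psi h)-\chi R_1(\psi h).
\]
Since $R_1f=N_1f-Pf=-Pf$ in $\Omega$, we have $Af=Pf$ in $\R^n$.

Fix $1<p<\infty$ and $1<q<n/(n-1)$. We claim that the maps
\begin{equation}\label{eq_A}
\partial_jA:L^1(\Omega)\to L^q(\R^n),\qquad \partial_jA:W^{\ell,p}(\Omega)\to W^{\ell,p}(\R^n)
\end{equation}
are compact. For the second term of $A$ this is Lemma \ref{lem_compact}. The first term is a smooth function of $x$, and each of its derivatives of positive order is bounded by $C(1+|x|)^{-n}\|h\|_{L^1}$. Since $(1+|x|)^{-n}\in L^p\cap L^q$, the Arzel\`a--Ascoli theorem and dominated convergence give compactness for this term too.

It follows from \eqref{eq_A} that the operator $Th=(QAh)|_\Omega$ is compact on $L^1(\Omega)$ and on $W^{\ell,p}(\Omega)$. Moreover $\nabla Pf=\nabla Af\in L^q(\R^n)$, so Lemma \ref{lem_riesz} gives
\[
Tf=(QPf)|_\Omega=f.
\]
By Lemma \ref{lem_fredholm} we have $f\in W^{\ell,p}(\Omega)$. This proves the theorem, because $f$ has compact support in $\Omega$.
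\end{proof}

Let $S\Omega$ be the unit sphere bundle of $g$ over $\Omega$, with points $(x,\theta)$ and measure $\mathrm{d}V_g\dd\theta$. We denote the geodesic vector field by $X$ and the gradient along the fibres by $\nabla_\theta$.

\begin{proof}[Proof of Theorem \ref{thm_inj}]
Let $f\in L^1(M)$ be real valued with $If=0$. By Theorem \ref{thm_reg} we have $f\in W^{1,2}(\R^n)$. Take a compact neighborhood $K\subset\Omega$ of $M$ and a real function $\chi\in C_0^\infty(\Omega)$ equal to $1$ near $K$. Let $U$ be the part of $S\Omega$ over $\supp\nabla\chi$, and set
\[
\|u\|_*^2=\int_U\left(|u|^2+|\nabla_\theta u|^2\right).
\]
We claim that every real smooth function $h$ supported in $K$ satisfies
\begin{equation}\label{eq_two}
\|h\|_{L^2}\le C\|u^h\|_*\le C'\|h\|_{W^{1,2}}.
\end{equation}
Indeed, $u^h\in C^2(S\Omega)$ by Lemma \ref{lem_geo}, and
\[
X(\chi u^h)=-h+(X\chi)u^h.
\]
As $\nabla_\theta h=0$, Lemma \ref{lem_energy} applied to $\chi u^h$ gives the first inequality.

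For the second, note that $\supp\nabla\chi$ has positive distance from $K$. Polar coordinates and the substitution $y=E(x,v)$ thus give $\int_Uu^H\le C\|H\|_{L^1}$ for every $H\ge0$ supported in $K$. Differentiating under the integral sign and using the Cauchy--Schwarz inequality, we have
\[
|u^h|^2\le Cu^{h^2},\qquad |\nabla_\theta u^h|^2\le Cu^{|\nabla h|^2}\qquad\text{on }U.
\]
This proves \eqref{eq_two}. It also shows that $\|u^h\|_{L^2(U)}\le C\|h\|_{L^2}$ for every $h\in L^2(K)$.

Now let $h_k\to f$ in $W^{1,2}$ be mollifications of $f$ supported in $K$. By \eqref{eq_two}, the sequence $u^{h_k}$ is Cauchy for $\|\cdot\|_*$. Its limit in $L^2(U)$ is $u^f$, which vanishes on $U$ by Lemma \ref{lem_odd}. Hence $\|u^{h_k}\|_*\to0$, and the first inequality in \eqref{eq_two} gives $f=0$.
\end{proof}

\section{Technical results}\label{sec_tech}

\subsection{Compactness of the remainder}

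\begin{lemma}\label{lem_compact}
Let $g\in C^{\ell+2}$ with $\ell\ge1$, let $0\le m\le\ell$, and let $w\in C^{m+1}(D)$. For all $\chi,\psi\in C_0^\infty(\Omega)$ and $1<p<\infty$, the operator
\[
\chi R_w\psi:W^{m,p}(\Omega)\to W^{m+1,p}(\R^n)
\]
is compact. It is also compact from $L^1(\Omega)$ to $W^{1,q}(\R^n)$ for $1<q<n/(n-1)$.
\end{lemma}

\begin{proof}
We begin with the case $m=0$ and the last assertion. By Lemma \ref{lem_geo}, the function $V(x,y)=\exp_x^{-1}(y)$ is $C^2$ on $\Omega\times\Omega$. Write $s=|x-y|$. Substituting $v=V(x,y)$ in \eqref{eq_ops}, we find that $R_w$ has the integral kernel
\[
r(x,y)=a(x,y)\left(|V|^{1-n}-s^{1-n}\right)+\left(a(x,y)-a(x,x)\right)s^{1-n}.
\]
Here $a(x,y)=w(x,V)|\det\partial_yV|$ is a $C^1$ function with $a(x,x)=w(x,0)$. On compact subsets of $\Omega\times\Omega$, Taylor's formula and the fact that $V\ne0$ off the diagonal give
\[
V=y-x+O(s^2),\qquad\partial_xV=-\mathrm{Id}+O(s),\qquad|V|\ge cs.
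\]
Consequently $|V|^{1-n}=s^{1-n}+O(s^{2-n})$ and
\[
\nabla_x|V|^{1-n}=(1-n)|V|^{-n-1}(\partial_xV)^{T}V=\nabla_xs^{1-n}+O(s^{1-n}).
\]
Since also $a(x,y)-a(x,x)=O(s)$, the kernel $\kappa=\chi(x)r(x,y)\psi(y)$ satisfies
\[
|\kappa|\le Cs^{2-n},\qquad|\nabla_x\kappa|\le Cs^{1-n}.
\]
The classical gradient of $\kappa(\cdot,y)$ is also its weak gradient, because integration by parts outside $B(y,\varepsilon)$ produces a boundary term of size $O(\varepsilon)$. By Fubini's theorem, $\partial_j\chi R_w\psi$ has kernel $\partial_{x_j}\kappa$.

Thus $\chi R_w\psi$ and its first derivatives have compactly supported kernels that are continuous off the diagonal and bounded by $Cs^{1-n}$. Use a continuous cutoff to split such a kernel into a continuous part and a part supported in $\{s\le\varepsilon\}$. The first part defines a compact operator $L^p\to L^p$ and $L^1\to L^q$, by the Arzel\`a--Ascoli theorem. By Young's inequality, the corresponding operator norms of the second part are bounded by constant multiples of the $L^1$ and $L^q$ norms of $|z|^{1-n}$ on $\{|z|\le\varepsilon\}$. Both tend to zero with $\varepsilon$. A norm limit of compact operators is compact, so the case $m=0$ and the last assertion follow.

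We continue by induction on $m\ge1$. For $h\in C_0^\infty(\Omega)$ we may differentiate \eqref{eq_ops} under the integral sign. Since $E(x,0)=x$, we have $\partial_{x_j}E^i(x,0)=\delta^i_j$, and hence
\begin{equation}\label{eq_chain}
\partial_jR_wh=R_{\partial_{x_j}w}h+\sum_{i=1}^nR_{w\,\partial_{x_j}E^i}\,\partial_ih.
\end{equation}
The weights on the right are $C^m$, because $E\in C^{\ell+1}$. Apply \eqref{eq_chain} to $\psi h$ with $h$ smooth. By the Leibniz rule, $\partial_j(\chi R_w\psi h)$ is a finite sum of terms
\[
\chi'R_{w'}\psi'h\quad\text{and}\quad\chi'R_{w'}\psi'\partial_ih,\qquad\chi',\psi'\in C_0^\infty(\Omega),\ w'\in C^m(D).
\]
By the induction hypothesis each of these terms, and $\chi R_w\psi h$ itself, defines a compact operator from $W^{m,p}(\Omega)$ to $W^{m,p}(\R^n)$. The identity extends by density to all $h\in W^{m,p}(\Omega)$, which completes the induction.
\end{proof}

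\subsection{The Riesz potential and the Fredholm alternative}

\begin{lemma}\label{lem_riesz}
If $f\in L^1(\R^n)$ has compact support and $\nabla Pf\in L^q(\R^n)$ for some $1<q<\infty$, then $QPf=f$.
\end{lemma}

\begin{proof}
For $f\in C_0^\infty(\R^n)$ this follows by taking Fourier transforms. In general, let $\varphi_\varepsilon$ be a standard mollifier. Then $\nabla P(f*\varphi_\varepsilon)=(\nabla Pf)*\varphi_\varepsilon\to\nabla Pf$ in $L^q$. Hence $f*\varphi_\varepsilon=QP(f*\varphi_\varepsilon)\to QPf$ in $L^q$, while $f*\varphi_\varepsilon\to f$ in $L^1$.
\end{proof}

Recall the Fredholm alternative \cite[Theorem 4.25]{Rudin}: if $T$ is a compact operator on a Banach space, then $\ker(1-T)$ and $\ker(1-T^*)$ have the same finite dimension.

\begin{lemma}\label{lem_fredholm}
Let $B_1\subset B_0$ be Banach spaces with continuous and dense inclusion. Let $T_0$ be a compact operator on $B_0$ whose restriction $T_1$ is a compact operator on $B_1$. Then $\ker(1-T_0)\subset B_1$.
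\end{lemma}

\begin{proof}
Restriction of functionals is an injective map $B_0^*\to B_1^*$, and it sends $\ker(1-T_0^*)$ into $\ker(1-T_1^*)$. Therefore
\[
\dim\ker(1-T_0)=\dim\ker(1-T_0^*)\le\dim\ker(1-T_1^*)=\dim\ker(1-T_1)<\infty.
\]
Since $\ker(1-T_1)\subset\ker(1-T_0)$, the two kernels coincide.
\end{proof}

\subsection{The energy estimate}

The next lemma is used only for Theorem \ref{thm_inj}. We include its proof to show that $g\in C^3$ is enough.

\begin{lemma}\label{lem_energy}
If $g\in C^3$ and $u\in C^2(S\Omega)$ is real valued with compact support, then
\[
(n-1)\|Xu\|^2_{L^2(S\Omega)}\le\|\nabla_\theta Xu\|^2_{L^2(S\Omega)}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem_geo} we may parametrize $S\Omega$ by $(x,z)\in\Omega\times\partial\Omega$, where $z$ is the exit point of $\gamma_{x,\theta}$. Split the exterior derivative as $d=d_x+d_z$ and consider the $C^1$ one-forms
\[
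\lambda=\langle\theta,\cdot\rangle_g=-d_x\rho,\qquad\beta=d_xu,
\]
with $\rho$ as in that lemma. Since $z$ is constant along the geodesic flow, we have $Xu=\beta(\theta)$.

Each term of $d\lambda=d_z\lambda$ and $d\beta=d_z\beta$ contains one differential in $z$. As $\dim\partial\Omega=n-1$, it follows that $d_zu\wedge d\beta\wedge(d\lambda)^{n-2}=0$. Thus
\begin{equation}\label{eq_stokes}
\int\beta\wedge d\beta\wedge(d\lambda)^{n-2}=\int du\wedge d\beta\wedge(d\lambda)^{n-2}=0
\end{equation}
by Stokes' theorem, which applies after approximating $u,\beta,\lambda$ in $C^1$ by smooth forms.

We evaluate the first integrand at a point $(x,z)$. Choose linear coordinates in which $g(x)$ is Euclidean and $\theta(x,z)=e_n$. Along the fibre over $x$, write $\lambda=\sum_j\theta_j\,dx^j$ and $\beta=\sum_jb_j(\theta)\,dx^j$. Use $\theta_1,\dots,\theta_{n-1}$ as coordinates on this fibre, with partial derivatives $\partial_i$. At the chosen point, $\lambda=dx^n$ and
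\[
d\lambda=\sum_{i<n}d\theta_i\wedge dx^i,\qquad d\beta=\sum_{i<n}\sum_{j\le n}\partial_ib_j\,d\theta_i\wedge dx^j.
\]
With $\mu=dx^n\wedge\bigwedge_{i<n}(d\theta_i\wedge dx^i)$, we obtain
\[
\lambda\wedge(d\lambda)^{n-1}=(n-1)!\,\mu,\qquad
\beta\wedge d\beta\wedge(d\lambda)^{n-2}=(n-2)!\sum_{i<n}(b_n\partial_ib_i-b_i\partial_ib_n)\,\mu.
\]
The first formula shows that $\mu$ is a globally defined nonvanishing form, and its density is $\mathrm{d}V_g\dd\theta$.

Decompose $b=F\theta+Y$, where $F=b\cdot\theta=Xu$ and $Y$ is tangent to the sphere. At $\theta=e_n$ we have, for $i<n$,
\[
b_n=F,\qquad b_i=Y_i,\qquad\partial_ib_n=\partial_iF-Y_i,\qquad\sum_{i<n}\partial_ib_i=(n-1)F+\operatorname{div}_\theta Y.
\]
So \eqref{eq_stokes} becomes
\[
\int_{S\Omega}\left((n-1)F^2+F\operatorname{div}_\theta Y-\langle Y,\nabla_\theta F\rangle+|Y|_g^2\right)=0.
\]
Integrating the second term by parts on each sphere gives
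\[
(n-1)\|F\|_{L^2}^2+\|Y-\nabla_\theta F\|_{L^2}^2=\|\nabla_\theta F\|_{L^2}^2.\qedhere
\]
\end{proof}

\appendix

\section{Properties of geodesics}\label{sec_geo}

Throughout this appendix $(M,g)$ is simple and $g\in C^k$ with $k\ge3$.

\begin{lemma}\label{lem_geo}
The set $D$ is open, and $(x,v)\mapsto(x,E(x,v))$ is a $C^{k-1}$ diffeomorphism from $D$ onto $\Omega\times\Omega$. Its inverse $(x,y)\mapsto(x,V(x,y))$ satisfies
\[
V(x,x)=0,\qquad\partial_yV(x,x)=-\partial_xV(x,x)=\mathrm{Id}.
\]
The exit time $\tilde\tau$ is $C^{k-1}$, and $(x,\theta)\mapsto(x,z)$ with $z=\gamma_{x,\theta}(\tilde\tau(x,\theta))$ is a $C^{k-1}$ diffeomorphism from $S\Omega$ onto $\Omega\times\partial\Omega$. The function $\rho(x,z)=\tilde\tau(x,\theta)$ satisfies $d_x\rho=-\langle\theta,\cdot\rangle_g$.
\end{lemma}

\begin{proof}
The geodesic equation has $C^{k-1}$ coefficients. Hence its flow is $C^{k-1}$ and $D$ is open. For $x\in\Omega$, the domain of $\exp_x$ in Definition \ref{def_simple} is homeomorphic to $\overline\Omega$ and therefore compact, so $\tilde\tau$ is finite. By strict convexity, a geodesic tangent to $\partial\Omega$ lies outside $\overline\Omega$ just before and after the tangency. Geodesics starting in $\Omega$ therefore exit transversally, and $\tilde\tau\in C^{k-1}$ by the implicit function theorem.

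It follows that the domain of $\exp_x$ is $\{t\theta:|\theta|_g=1,\ 0\le t\le\tilde\tau(x,\theta)\}$. The part $t<\tilde\tau$ is mapped onto $\Omega$, and the hypersurface $t=\tilde\tau$ is mapped onto $\partial\Omega$. Since $\exp_x$ is a diffeomorphism, both maps in the statement are bijections with invertible differential, and the inverse function theorem applies. The formulas for $V$ follow from $E(x,0)=x$ and $\partial_vE(x,0)=\mathrm{Id}$. The formula for $d_x\rho$ is the first variation of length for the $C^2$ family of geodesics from $x$ to $z$.
\end{proof}

\begin{lemma}\label{lem_odd}
Let $f\in L^1(M)$ satisfy $If=0$. For almost every $(x,v)\in\Omega\times\R^n$ we have
\[
u^f(x,v)+u^f(x,-v)=0,
\]
and both terms vanish if in addition $x\notin M$. The same holds almost everywhere on $\Omega\times S^{n-1}$ and on $S\Omega$.
\end{lemma}

\begin{proof}
Any two points of $M$ are joined by a geodesic in $M$, and by no other geodesic in $\overline\Omega$. The maximal geodesic of $\overline\Omega$ through $(x,v)$ therefore either misses $M$, in which case there is nothing to prove, or meets it in a single segment. In the latter case
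\[
u^f(x,v)+u^f(x,-v)=|v|_g^{-1}If(y,\eta),
\]
where $(y,\eta)\in\partial SM$ is the initial point and unit direction of the segment. If $x\notin M$, the segment lies on one side of $x$, so one of the two terms is zero.

The pairs $(y,\eta)$ at which $If$ is undefined or nonzero form a null set $Z\subset\partial SM$. The corresponding pairs $(x,v)$ lie in the image of the null set where $(y,\eta)\in Z$ under the map
\[
(y,\eta,t,s)\mapsto(\gamma_{y,\eta}(t),s\dot\gamma_{y,\eta}(t)),\qquad s>0.
\]
This is a $C^1$ map between manifolds of dimension $2n$, so that image is null. The last assertion follows because $u^f$ is positively homogeneous of degree $-1$ in $v$.
\end{proof}

\begin{thebibliography}{KMS26}

\bibitem[BG78]{BG} J.~Bernstein and M.~L.~Gerver, \emph{On a problem of integral geometry for a family of geodesics and on an inverse kinematic problem of seismics}, Dokl. Akad. Nauk SSSR \textbf{243} (1978), 302--305.

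\bibitem[FSU08]{FSU} B.~Frigyik, P.~Stefanov and G.~Uhlmann, \emph{The X-ray transform for a generic family of curves and weights}, J. Geom. Anal. \textbf{18} (2008), 89--108.

\bibitem[IK23]{IK} J.~Ilmavirta and A.~Kykk\"anen, \emph{Pestov identities and X-ray tomography on manifolds of low regularity}, Inverse Probl. Imaging \textbf{17} (2023); arXiv:2112.05523.

\bibitem[IKL23]{IKL} J.~Ilmavirta, A.~Kykk\"anen and K.~Lam, \emph{Microlocal analysis of the X-ray transform in non-smooth geometry}, arXiv:2309.12702.

\bibitem[KMS26]{KMS} P.~Kirkkopelto, M.~Manu and M.~Salo, \emph{Regularity for the geodesic X-ray transform in nonsmooth geometry}, arXiv:2606.14221.

\bibitem[Kre14]{Kress} R.~Kress, \emph{Linear integral equations}, 3rd ed., Springer, 2014.

\bibitem[LB73]{LB} M.~M.~Lavrent'ev and A.~L.~Bukhgeim, \emph{A class of operator equations of the first kind}, Funct. Anal. Appl. \textbf{7} (1973), 290--298.

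\bibitem[Muk77]{Mu77} R.~G.~Mukhometov, \emph{The problem of recovery of a two-dimensional Riemannian metric and integral geometry}, Dokl. Akad. Nauk SSSR \textbf{232} (1977), 32--35.

\bibitem[Muk81]{Mu81} R.~G.~Mukhometov, \emph{On a problem of reconstructing Riemannian metrics}, Siberian Math. J. \textbf{22} (1981), 420--433.

\bibitem[PSU23]{PSU} G.~P.~Paternain, M.~Salo and G.~Uhlmann, \emph{Geometric inverse problems, with emphasis on two dimensions}, Cambridge University Press, 2023.

\bibitem[Rud91]{Rudin} W.~Rudin, \emph{Functional analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem[Ste70]{Stein} E.~M.~Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
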